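\documentclass[a4paper,british]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{babel,amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{example}[thm]{Example}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Var}{\operatorname{Var}}
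\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}
\title{The Sharp Range of Maximal Regularity for Non-Autonomous Evolutionary Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Trostorff and Waurick proved maximal regularity for parabolic evolutionary equations that are positive definite both in $L_2$ and in $H^{1/2}$ with respect to time. We replace the second condition by a necessary and sufficient one, which follows from a G\aa rding inequality for a single coefficient. For selfadjoint coefficients we prove a second theorem, which needs no mapping property in $H^{1/2}$ and covers finite $p$-variation for all $p<2$. A scalar heat equation on an interval shows that boundedness of the coefficients on $H^{1/2}$ does not suffice, and neither does continuity combined with $H^{1/2}$-regularity. This answers all three parts of a question of Arendt, Dier and Fackler in the negative. We then determine all Besov classes $B^s_{p,q}$, $0<s<1$, that guarantee maximal regularity in Lions' problem, separately for arbitrary forms, for forms with the uniform square root property and for symmetric forms.
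\end{abstract}

\noindent\textbf{MSC2020}: 35B65, 35K90, 35R20, 47A07

\noindent\textbf{Keywords}: Non-autonomous maximal regularity, Evolutionary equations, Lions' problem, $p$-variation, Riesz products

\section{Introduction}

An equation has maximal regularity if each of its terms is as regular as the right-hand side. For parabolic equations in Hilbert spaces with time-dependent coefficients, this requires some smoothness of the coefficients in time. The question of how much goes back to Lions \cite[p.~68]{Lions}.

\begin{problem}\label{prob:Lions}
Let $V\hookrightarrow H$ be densely embedded Hilbert spaces. Let $\fa\colon[0,T]\times V\times V\to\CC$ be a measurable family of uniformly bounded, uniformly coercive sesquilinear forms, with associated operators $\fA(t)\in L(V,V^*)$. For $f\in L_2(0,T;H)$ let $u\in H^1(0,T;V^*)\cap L_2(0,T;V)$ be the unique solution of
\[u'+\fA u=f,\qquad u(0)=0.\]
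Which forms have \emph{maximal regularity}, in the sense that $u\in H^1(0,T;H)$ for all $f$?
\end{problem}

Let $\sA(t)$ be the part of $\fA(t)$ in $H$. The form has the \emph{uniform square root property} if $\dom(\sA(t)^{1/2})=V$ and $\|\sA(t)^{1/2}x\|_H\simeq\|x\|_V$ uniformly in $t$. Every symmetric form has this property.

Maximal regularity holds if $\fA$ has more than half a derivative in the H\"older, Dini or $L_2$-Sobolev sense \cite{OS,HO,DZ}. For divergence form operators a BMO condition on the half derivative suffices \cite{AE}. Bounded variation suffices for symmetric forms \cite{Dier} and under a parametrised square root property \cite{FacBV}. On the other hand, H\"older continuity of order $1/2$ is not enough. Fackler \cite{Fac} showed this for symmetric forms, and Niebel \cite{Niebel} recently did so for scalar divergence form operators; see also \cite{BMV}. Arendt, Dier and Fackler examined the Besov scale and singled out the following case \cite[Problem 10.2]{ADF}.

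\begin{problem}\label{prob:ADF}
Let $\fA\in H^{1/2}(0,T;L(V,V^*))$. Does $\fa$ have maximal regularity if (1) it is symmetric, (2) it has the uniform square root property, (3) it is arbitrary?
\end{problem}

Achache and Ouhabaz \cite[Theorem 2.2]{AO} answered (1) and (2) positively under an extra condition: $\sup_{t\in I}\int_I\|\fA(t)-\fA(s)\|^2|t-s|^{-1}\dd s$ can be made arbitrarily small on the intervals $I$ of a suitable finite partition.

Trostorff and Waurick \cite{TW} studied the question for evolutionary equations in the sense of Picard \cite{Picard},
\[(\partial\cM+\cN+A)U=F.\]
Here $\partial$ is the time derivative, $A$ is skew-selfadjoint, and $\cM,\cN$ are bounded operators in space-time. Their main result \cite[Theorem 4.1]{TW} gives maximal regularity for equations with a parabolic block structure. It assumes that $[\partial,\cM]$ and $\cN$ are bounded on $H^{1/2}$, and that $\partial\cM+\cN$ is positive definite in both $L_2$ and $H^{1/2}$. As they point out, positivity in $H^{1/2}$ is the condition that is hard to verify.

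\begin{problem}\label{prob:TW}
Can positive definiteness in $H^{1/2}$ be omitted from this theorem? If not, what is the right substitute?
\end{problem}

We solve Problems \ref{prob:ADF} and \ref{prob:TW}. Our first main result, Theorem \ref{thm:main}, characterises the conclusion of \cite[Theorem 4.1]{TW}: it holds if and only if one entry of the solution operator leaves $H^{1/2}$ invariant. A G\aa rding inequality for one entry of $\cN$ is sufficient, and nothing is assumed in $H^{1/2}$ about $\cM$ or the first row of $\cN$. Our second main result, Theorem \ref{thm:jumps}, treats selfadjoint coefficients that need not act on $H^{1/2}$ at all. It extends Dier's theorem from bounded variation to finite $p$-variation for every $p<2$.

Theorem \ref{thm:riesz} shows that the answer to Problem \ref{prob:ADF} and to the first question in Problem \ref{prob:TW} is no, even for $u_t-(au_x)_x=f$ with real $a$ close to $1$. In particular, the extra condition in \cite{AO} cannot be dropped. Theorem \ref{thm:kato} shows that $W^{1,1}$-regularity and the uniform square root property together do not suffice either. Theorem \ref{thm:range} combines these results. The table says whether $\fA\in B^s_{p,q}$, with $0<s<1$ and $1\le p,q\le\infty$, implies maximal regularity.

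\begin{center}\small
\begin{tabular}{l|c|c|c}
 & $s>\max\{\frac12,\frac1p\}$, or & $s=\frac1p\ge\frac12$, & all other\\
 & $s=\frac12$, $p>2$, $q\le2$ & $q=1$ & $(s,p,q)$\\\hline
arbitrary forms & yes & no & no\\
uniform square root property & yes & no & no\\
symmetric forms & yes & yes & no
\end{tabular}
\end{center}

The range $s>\max\{1/2,1/p\}$ is due to Dier and Zacher \cite{DZ}. The rest of the first column follows from their abstract criterion and an elementary estimate. Failure for $s<1/2$, for $s=1/2$ with $q>2$, and for $s<1/p$ without the square root property is recorded in \cite{ADF}. The new cases are the critical line $s=1/p\ge1/2$ and, in the last two rows, the region $1/2\le s<1/p$ (apart from $s=1/2$, $q>2$).

Section \ref{sec:frame} fixes the setting. The two main results are proved in Sections \ref{sec:main} and \ref{sec:jumps}, and applied in Section \ref{sec:appl}. Section \ref{sec:ex} contains the counterexamples and Section \ref{sec:range} the classification.

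\section{The Framework}\label{sec:frame}

Hilbert spaces are complex and separable, and inner products are linear in the first argument. Fix $\rho>0$. Let $L_{2,\rho}(\R;H)$ be the space of all $\phi$ with $\e^{-\rho\cdot}\phi\in L_2(\R;H)$, and let $\partial$ be the derivative on this space. Multiplication by $\e^{-\rho\cdot}$ followed by the Fourier transformation turns $\partial$ into multiplication by $\mathrm{i}\xi+\rho$. For $\alpha\ge0$ we equip $H^\alpha_\rho=\dom(\partial^\alpha)$ with the inner product $\langle\phi,\psi\rangle_\alpha=\langle\partial^\alpha\phi,\partial^\alpha\psi\rangle_{L_{2,\rho}}$. For $\phi\in H^{1/2}_\rho$, $\psi\in H^1_\rho$ and $\eps>0$ we have
\begin{equation}\label{eq:basic}
\begin{gathered}
\langle\phi,\psi\rangle_{1/2}=\langle\phi,|\partial|\psi\rangle_0,\qquad
|\langle\phi,\partial\psi\rangle_0|\le\|\phi\|_{1/2}\|\psi\|_{1/2},\\
\|\psi\|_{1/2}\le\eps\|\psi\|_1+\eps^{-1}\|\psi\|_0.
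\end{gathered}
\end{equation}

\begin{hyp}\label{hyp}
Let $C\colon\dom(C)\subseteq H_0\to H_1$ be densely defined and closed, and let
\[A=\begin{pmatrix}0&-C^*\\C&0\end{pmatrix},\quad
\cM=\begin{pmatrix}\cM_{00}&0\\0&0\end{pmatrix},\quad
\cN=\begin{pmatrix}\cN_{00}&\cN_{01}\\\cN_{10}&\cN_{11}\end{pmatrix}\]
with $\cM,\cN$ bounded on $L_{2,\rho}(\R;H_0\oplus H_1)$. Assume that $\cM_{00}$ leaves $H^1_\rho$ invariant and that $\cM_{00}'=[\partial,\cM_{00}]$ extends boundedly to $L_{2,\rho}$. Assume that, for some $c>0$, we have $\Re\cM_{00}\ge c$ and
\begin{equation}\label{eq:pd}
\Re\langle(\partial\cM+\cN)\phi,\phi\rangle_0\ge c\|\phi\|_0^2\qquad(\phi\in H^1_\rho).
\end{equation}
\end{hyp}

These are the assumptions of \cite[Theorem 4.1]{TW} that do not refer to $H^{1/2}_\rho$. By \cite[Theorem 3.4]{Wau} they imply that $\partial\cM+\cN+A$ is closable in $L_{2,\rho}$ and that its closure has a bounded inverse. We denote this inverse by $\cS$.

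\begin{defn}
An operator $\mathcal T\in L(L_{2,\rho})$ satisfies \emph{G\aa rding's inequality in $H^\alpha_\rho$} if it is bounded on $H^\alpha_\rho$ and there are $c_1>0$, $d\ge0$ with
\[\Re\langle\mathcal T\phi,\phi\rangle_\alpha\ge c_1\|\phi\|_\alpha^2-d\|\phi\|_0^2\qquad(\phi\in H^\alpha_\rho).\]
\end{defn}

\begin{lem}\label{lem:inv}
If $\Re\mathcal T\ge c$ in $L_{2,\rho}$ and $\mathcal T$ satisfies G\aa rding's inequality in $H^\alpha_\rho$, then $\mathcal T^{-1}$ leaves $H^\alpha_\rho$ invariant.
\end{lem}
\begin{proof}
For the equivalent inner product $\langle\cdot,\cdot\rangle_\alpha+(d/c)\langle\cdot,\cdot\rangle_0$, the operator $\mathcal T$ is strictly positive definite on $H^\alpha_\rho$. Hence it maps this space onto itself.
\end{proof}

The next lemma reduces all a priori estimates to bounded $C$.

\begin{lem}\label{lem:approx}
Assume Hypotheses \ref{hyp}, and let $f,g\in L_{2,\rho}$ and $(u,v)=\cS(f,g)$.
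\begin{enumerate}[(a)]
\item If $C$ is bounded, then $\|\cS\|\le1/c$, $u\in H^1_\rho$, and
\begin{equation}\label{eq:rows}
\cM_{00}\partial u-C^*v=\tilde f,\qquad\cN_{11}v+Cu=\tilde g,
\end{equation}
where $\tilde f=f-\cM_{00}'u-\cN_{00}u-\cN_{01}v$ and $\tilde g=g-\cN_{10}u$.
\item Let $(u_n,v_n)$ solve the equation with $C_n=C\chi_{[0,n]}(|C|)$ in place of $C$. If $\sup_n\|u_n\|_1<\infty$, then $u\in H^1_\rho\cap L_{2,\rho}(\R;\dom(C))$, $v\in L_{2,\rho}(\R;\dom(C^*))$, and $(u_n,v_n)\rightharpoonup(u,v)$ in $H^1_\rho\times L_{2,\rho}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The operator $\partial\cM$ is closed, so $\partial\cM+\cN+A$ is closed and $\cM_{00}u\in H^1_\rho$. Since
\[\Re\langle\cM_{00}\phi,\phi\rangle_1\ge c\|\phi\|_1^2-\|\cM_{00}'\|\|\phi\|_0\|\phi\|_1,\]
Lemma \ref{lem:inv} gives $u\in H^1_\rho$, and \eqref{eq:rows} follows. By density \eqref{eq:pd} holds on $H^1_\rho\times L_{2,\rho}$, which gives the norm bound.

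(b) By (a), the sequences $v_n$, $C_nu_n$ and $C_n^*v_n$ are bounded in $L_{2,\rho}$. Along a subsequence, $u_n$, $v_n$, $C_nu_n$, $C_n^*v_n$ have weak limits $u_*,v_*,y,z$. For $\psi\in L_{2,\rho}(\R;\dom(C^*))$ we have $C_n^*\psi\to C^*\psi$, so $\langle y,\psi\rangle_0=\langle u_*,C^*\psi\rangle_0$. Thus $y=Cu_*$, and likewise $z=C^*v_*$. Hence $(u_*,v_*)$ solves the equation without a closure bar, and so it equals $(u,v)$.
\end{proof}

\section{Maximal regularity for evolutionary equations}\label{sec:main}

\begin{thm}\label{thm:main}
Assume Hypotheses \ref{hyp}. Let $\cN_{11}$ be bounded on $H^{1/2}_\rho$, and suppose that for every $\eps>0$ there is $d_\eps$ with
\begin{equation}\label{eq:N10}
\|\cN_{10}\phi\|_{1/2}\le\eps\|\phi\|_1+d_\eps\|\phi\|_0\qquad(\phi\in H^1_\rho(\R;H_0)).
\end{equation}
Then the following statements are equivalent.
\begin{enumerate}[(i)]
\item For all $f\in L_{2,\rho}(\R;H_0)$ and $g\in H^{1/2}_\rho(\R;H_1)$, the solution $(u,v)=\cS(f,g)$ satisfies
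\begin{align*}
u&\in H^1_\rho(\R;H_0)\cap H^{1/2}_\rho(\R;\dom(C)),\\
v&\in L_{2,\rho}(\R;\dom(C^*))\cap H^{1/2}_\rho(\R;H_1).
\end{align*}
\item $\cS$ leaves $H^{1/2}_\rho(\R;H_0\oplus H_1)$ invariant.
\item For every $g\in H^{1/2}_\rho(\R;H_1)$, the second component of $\cS(0,g)$ lies in $H^{1/2}_\rho$.
\end{enumerate}
All three hold if $\cN_{11}$ satisfies G\aa rding's inequality in $H^{1/2}_\rho$.
\end{thm}

\begin{rem}
(a) Both main theorems of \cite{TW} are special cases. Boundedness of $\cN_{10}$ on $H^{1/2}_\rho$ implies \eqref{eq:N10} by \eqref{eq:basic}. The positivity in $H^{1/2}_\rho$ assumed in \cite[Theorem 4.1]{TW}, applied to $(0,\phi)$, is G\aa rding's inequality for $\cN_{11}$ with $d=0$. The commutator bound in \cite[Theorem 5.1]{TW} also implies G\aa rding's inequality, and the assumption $\cM_{00}'=0$ made there is not needed.

(b) For $u'+\fA u=f$, the sufficiency of G\aa rding's inequality is due to Dier and Zacher \cite[Theorem 3.3]{DZ}. Testing with $\partial u$ and $|\partial|u$ is their idea and is also used in \cite{TW}. The next lemma is what allows a general $\cM$ at no cost.
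\end{rem}

\begin{lem}\label{lem:M}
Under Hypotheses \ref{hyp} there is $K\ge0$, independent of $C$, with
\[\Re\langle\cM_{00}\partial\phi,|\partial|\phi\rangle_0\ge-K\|\phi\|_1\|\phi\|_{1/2}\qquad(\phi\in H^1_\rho).\]
\end{lem}
\begin{proof}
On $H^1_\rho$ we have $\partial^{1/2}=\frac1\pi\int_0^\infty\lambda^{-1/2}\partial(\lambda+\partial)^{-1}\dd\lambda$, and hence
\[[\partial^{1/2},\cM_{00}]=\frac1\pi\int_0^\infty\lambda^{1/2}(\lambda+\partial)^{-1}\cM_{00}'(\lambda+\partial)^{-1}\dd\lambda.\]
This is bounded on $L_{2,\rho}$, because $\|(\lambda+\partial)^{-1}\|\le(\lambda+\rho)^{-1}$. By density we may assume $\phi\in H^2_\rho$. With $\psi=\partial^{1/2}\phi$,
\[\langle\cM_{00}\partial\phi,|\partial|\phi\rangle_0=\langle\cM_{00}\partial\psi,\psi\rangle_0+\langle[\partial^{1/2},\cM_{00}]\partial\phi,\psi\rangle_0.\]
By \eqref{eq:pd} for $(\psi,0)$, the first term has real part at least $-(\|\cM_{00}'\|+\|\cN_{00}\|)\|\phi\|_{1/2}^2$. Since $\|\phi\|_{1/2}\le\rho^{-1/2}\|\phi\|_1$, the claim follows.
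\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that G\aa rding's inequality implies (i). Let $C$ be bounded; all constants will be independent of $C$. Put $F=\|f\|_0+\|g\|_{1/2}$. By Lemma \ref{lem:approx}(a) and \eqref{eq:N10},
\[\|u\|_0+\|v\|_0+\|\tilde f\|_0\lesssim F,\qquad\|\tilde g\|_{1/2}+\|u\|_{1/2}\le\eps\|u\|_1+K_\eps F\]
for every $\eps>0$. As $\Re\cN_{11}\ge c$ by \eqref{eq:pd}, Lemma \ref{lem:inv} gives $v=\cN_{11}^{-1}(\tilde g-Cu)\in H^{1/2}_\rho$. Testing the first equation in \eqref{eq:rows} with $\partial u$ yields
\[c\|u\|_1^2\le\|\tilde f\|_0\|u\|_1+\|v\|_{1/2}\|\tilde g-\cN_{11}v\|_{1/2}.\]
Choosing $\eps$ small, we obtain
\begin{equation}\label{eq:u1}
\|u\|_1\lesssim F+\|v\|_{1/2}.
\end{equation}
Testing the same equation with $|\partial|u$ yields
\[\Re\langle\cM_{00}\partial u,|\partial|u\rangle_0+\Re\langle v,\cN_{11}v-\tilde g\rangle_{1/2}=\Re\langle\tilde f,|\partial|u\rangle_0.\]
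By G\aa rding's inequality, Lemma \ref{lem:M} and \eqref{eq:u1},
\begin{align*}
c_1\|v\|_{1/2}^2&\le d\|v\|_0^2+\|v\|_{1/2}\|\tilde g\|_{1/2}+\|u\|_1\big(\|\tilde f\|_0+K\|u\|_{1/2}\big)\\
&\lesssim\eps(F+\|v\|_{1/2})^2+K_\eps'F(F+\|v\|_{1/2}),
\end{align*}
where the implicit constant does not depend on $\eps$. Thus $\|u\|_1+\|v\|_{1/2}\lesssim F$. For unbounded $C$ we apply this to $C_n$ and use Lemma \ref{lem:approx}(b). We get $u\in H^1_\rho$, $C^*v\in L_{2,\rho}$ and $v\in H^{1/2}_\rho$. Then also $Cu=\tilde g-\cN_{11}v\in H^{1/2}_\rho$, which proves (i).

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. Assume (iii). Let $\cS^\circ$ be the solution operator with $\cN_{11}$ replaced by the number $\kappa=\|\cN_{11}\|_{L(L_{2,\rho})}$. This replacement preserves \eqref{eq:pd}, so $\cS^\circ$ has property (i) by the first part. With $E=\operatorname{diag}(0,\kappa-\cN_{11})$ we have
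\[\cS=\cS^\circ+\cS E\cS^\circ=\cS^\circ+\cS^\circ E\cS.\]
Let $(f,g)\in L_{2,\rho}\times H^{1/2}_\rho$. Then $E\cS^\circ(f,g)\in\{0\}\times H^{1/2}_\rho$, so the first identity and (iii) give $v\in H^{1/2}_\rho$. The second identity reads $(u,v)=\cS^\circ(f,g+(\kappa-\cN_{11})v)$, and (i) follows.
\end{proof}

\section{Selfadjoint coefficients with jumps}\label{sec:jumps}

A coefficient with a jump does not act on $H^{1/2}_\rho$. For such coefficients we use the atomic space $U^2$, known from the theory of dispersive equations \cite{KT,HHK}.

\begin{defn}
Let $X$ be a Banach space. A \emph{step function} is a function $a=\sum_ja_j\chi_{I_j}$, where $a_j\in X$ and $(I_j)$ is a finite partition of $\R$ into possibly degenerate intervals. We put $|a|=(\sum_j\|a_j\|^2)^{1/2}$. The space $U^2(X)$ consists of all sums $\sum_na^{(n)}$ of step functions with $\sum_n|a^{(n)}|<\infty$. For a function $w$ on an interval $J$, we write $\Var_J(w)$ for the supremum of $(\sum_i\|w(t_i)-w(t_{i-1})\|^2)^{1/2}$ over all finite increasing sequences in $J$. An operator $\cG$ is \emph{causal} if $\chi_{(-\infty,t)}\cG=\chi_{(-\infty,t)}\cG\chi_{(-\infty,t)}$ for all $t$.
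\end{defn}

\begin{thm}\label{thm:jumps}
Assume Hypotheses \ref{hyp}, with $\cM_{00}$ causal and $\cN_{10}=0$. Let $\cN_{11}^{-1}$ be multiplication by a function $B\in U^2(L(H_1))$ such that $B(t)=B(t)^*\ge c$ for all $t$. Then, for every $f\in L_{2,\rho}(\R;H_0)$, the solution $(u,v)=\cS(f,0)$ satisfies
\[u\in H^1_\rho(\R;H_0)\cap L_{2,\rho}(\R;\dom(C)),\qquad v\in L_{2,\rho}(\R;\dom(C^*)).\]
Moreover, $u(t)\in\dom(C)$ for all $t$, and $\Var_\R(\e^{-\rho\cdot}Cu)\lesssim\|f\|_0$.
\end{thm}

The proof rests on the following estimate in unweighted spaces.

\begin{prop}\label{prop:apriori}
Let $B$ be as in Theorem \ref{thm:jumps}, and let $\cG\in L(L_2(\R;H_0))$ be causal with $\Re\cG\ge c$. There is $K$ such that, for all bounded $C$, all $u\in H^1(\R;H_0)$ and all $T\le\infty$,
\[\|u'\|_{L_2(-\infty,T)}+\Var_{(-\infty,T)}(Cu)\le K\|\cG u'+C^*BCu\|_{L_2(-\infty,T)}.\]
\end{prop}
\begin{proof}
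Put $w=Cu$ and $y=C^*Bw$, and let $F$ be the norm on the right-hand side. Let $0<\eps\le c/2$ be small, depending only on $c$ and $\|\cG\|$. Write $B=B^\circ+\sum_na^{(n)}$ with selfadjoint step functions such that $\sum_n|a^{(n)}|\le\eps$. Choose $-\infty=t_0<\dots<t_m=T$ so that $B^\circ$ has a constant value $B_k\ge c/2$ on $(t_{k-1},t_k)$. The number $m$ is bounded independently of $T$.

Fix $I=(t_{k-1},t_k)$ and put
\[S=\sup_I\|w\|,\qquad W=\Var_I(w),\qquad w_0=\|w(t_{k-1})\|,\]
where $w(\pm\infty)=0$. These numbers are finite since $w\in H^1$, and $S\le w_0+W$.

Let $a$ be a selfadjoint step function and $J\subseteq I$ an interval. Let $|a|_J$ be defined like $|a|$, using only the steps that meet $J$. Integrating $\langle a_jw,w\rangle'$ over each step and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:young}
\Big|2\Re\int_J\langle aw,w'\rangle\Big|\le2S\,|a|_J\Var_J(w).
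\end{equation}

We first estimate $W$. Let $\mathcal J$ be a finite family of non-overlapping compact intervals in $I$. For $J\in\mathcal J$ choose $r\in J$ with $|J|\,\|y(r)\|^2\le\|y\|_{L_2(J)}^2$. Let $s$ be an endpoint of $J$ and put $z=w(s)-w(r)$. Then
\[\langle B_kz,z\rangle=2\Re\int_r^s\langle B_k(w-w(r)),w'\rangle=2\Re\int_r^s\langle y-y(r),u'\rangle-\sum_nR_J(a^{(n)}),\]
where $R_J(a)=2\Re\int_r^s\langle aw-a(r)w(r),w'\rangle$. The first term on the right is at most $4\|y\|_{L_2(J)}\|u'\|_{L_2(J)}$.

If $J$ lies within one step of $a$, then $R_J(a)=\langle a(r)z,z\rangle$, so $|R_J(a)|\le|a|\Var_J(w)^2$. Otherwise \eqref{eq:young} gives $|R_J(a)|\le4S|a|_J\Var_J(w)$. Each step meets at most four intervals of this second kind, since any such interval contains an endpoint of the step. As $\sum_J\Var_J(w)^2\le W^2$, we obtain
\[\sum_J|R_J(a)|\le|a|\,(W^2+8SW).\]
Summing over $J$ and both endpoints, and taking the supremum over $\mathcal J$, we find
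\[cW^2\le32\|y\|_{L_2(I)}\|u'\|_{L_2(I)}+8\eps(W^2+8SW).\]
For small $\eps$ this implies, with $K_0$ depending only on $c$,
\begin{equation}\label{eq:SW}
S^2+W^2\le K_0\big(\|y\|_{L_2(I)}\|u'\|_{L_2(I)}+w_0^2\big).
\end{equation}

Next put $X_k=\|u'\|_{L_2(-\infty,t_k)}$. By causality, $\|y\|_{L_2(-\infty,t_k)}\le F+\|\cG\|X_k$ and
\begin{align*}
cX_k^2&\le\Re\int_{-\infty}^{t_k}\langle\cG u',u'\rangle\\
&\le FX_k+(F+\|\cG\|X_{k-1})X_{k-1}-\Re\int_I\langle Bw,w'\rangle.
\end{align*}
By \eqref{eq:young} and $B_k\ge0$,
\[-\Re\int_I\langle Bw,w'\rangle\le\tfrac12\|B_k\|w_0^2+\eps SW.\]
By \eqref{eq:SW}, $SW\le K_0((F+\|\cG\|X_k)X_k+w_0^2)$. If $\eps K_0\|\cG\|\le c/2$, we conclude that
\[X_k+S+W\lesssim F+X_{k-1}+\|w(t_{k-1})\|.\]
Since $\|w(t_k)\|\le S$, $X_0=0$ and $w(t_0)=0$, induction on $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jumps}]
For bounded $C$, the system \eqref{eq:rows} reads $\cM_{00}\partial u+C^*BCu=\tilde f$. With $\cG=\e^{-\rho\cdot}\cM_{00}\e^{\rho\cdot}$ and $\tilde u=\e^{-\rho\cdot}u$, this becomes
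\[\cG\tilde u'+C^*BC\tilde u=\e^{-\rho\cdot}\tilde f-\rho\,\cG\tilde u.\]
Proposition \ref{prop:apriori} gives $\|u\|_1+\Var_\R(C\tilde u)\lesssim\|f\|_0$, uniformly in $C$. For general $C$, Lemma \ref{lem:approx}(b) yields the first assertion and $u_n(t)\rightharpoonup u(t)$ for every $t$. The sequence $C_nu_n(t)$ is bounded, so $u(t)\in\dom(C)$ and $C_nu_n(t)\rightharpoonup Cu(t)$. The bound on the variation passes to the limit.
\end{proof}

\section{Applications}\label{sec:appl}

Let $B$ be a bounded Bochner-measurable function on an interval $I$. We write $\delta_hB=B(\cdot+h)-B$, and $\omega_p(h)$ for the $L_p$-norm of $\|\delta_hB\|$ on $I\cap(I-h)$. As in \cite{ADF}, $B\in B^s_{p,q}$ means that $h^{-s}\omega_p(h)\in L_q((0,1),\dd h/h)$. In particular, $H^{1/2}=B^{1/2}_{2,2}$. For $\theta\in\R$ we also consider the condition
\begin{equation}\label{eq:log}
\int_0^1\omega_2(h)^2\,\log^\theta(2/h)\,\frac{\dd h}{h^2}<\infty.
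\end{equation}
Finally, $B$ has \emph{finite $p$-variation} if $\sum_i\|B(t_i)-B(t_{i-1})\|^p$ is bounded over all finite increasing sequences.

\subsection{Multiplication operators}

\begin{prop}\label{prop:mult}
Let $N\colon\R\to L(H_1)$ be bounded and measurable, and put
\[\Gamma(\phi)^2=\int_\R\|(\delta_hN)\,\e^{-\rho\cdot}\phi\|_{L_2}^2\,\frac{\dd h}{h^2}.\]
\begin{enumerate}[(a)]
\item If $\Gamma(\phi)\lesssim\|\phi\|_{1/2}$, then multiplication by $N$ is bounded on $H^{1/2}_\rho$.
\item Let $\Re N\ge c$. If $N$ satisfies \eqref{eq:log} with $\theta=1$, or if $N\in B^{1/2}_{p,2}$ for some $p>2$, then multiplication by $N$ satisfies G\aa rding's inequality in $H^{1/2}_\rho$.
\end{enumerate}
\end{prop}
\begin{proof}
We identify $\phi$ with $\e^{-\rho\cdot}\phi$. Since $0\le|\mathrm i\xi+\rho|-|\xi|\le\rho$, Plancherel's theorem gives
\[\langle\phi,\psi\rangle_{1/2}=\frac1{2\pi}\int_\R\langle\delta_h\phi,\delta_h\psi\rangle_{L_2}\frac{\dd h}{h^2}+O(\|\phi\|_0\|\psi\|_0).\]
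Now $\delta_h(N\phi)=N(\cdot+h)\delta_h\phi+(\delta_hN)\phi$. This proves (a). It also reduces (b) to the estimate $\Gamma(\phi)\le\eps\|\phi\|_{1/2}+K_\eps\|\phi\|_0$ for every $\eps>0$.

The range $|h|>h_0$ contributes $O(h_0^{-1}\|\phi\|_0^2)$ to $\Gamma(\phi)^2$. Let $|h|\le h_0\le1$. If $p>2$, H\"older's inequality and Sobolev's embedding give $\|(\delta_hN)\phi\|_{L_2}\lesssim\omega_p(|h|)\|\phi\|_{1/2}$. In the other case, split $\phi=\phi_0+\phi_1$ at the frequency $|\xi|=h^{-2}$. Then $\|\phi_0\|_\infty^2\lesssim\log(2/|h|)\|\phi\|_{1/2}^2$ and $\|\phi_1\|_0\le|h|\,\|\phi\|_{1/2}$. Hence
\[\|(\delta_hN)\phi\|_{L_2}^2\lesssim\big(\omega_2(|h|)^2\log(2/|h|)+h^2\big)\|\phi\|_{1/2}^2.\]
In both cases the range $|h|\le h_0$ contributes $o(1)\|\phi\|_{1/2}^2$ as $h_0\to0$.
\end{proof}

The following embeddings are standard in the theory of $U^2$; compare \cite{HHK}.

\begin{lem}\label{lem:U2}
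Let $B\colon\R\to X$ be constant outside a compact interval. If $B$ has finite $p$-variation for some $p<2$, then $B\in U^2(X)$. If $B\in B^{1/p}_{p,1}$ for some $1<p\le2$, the same holds after modification on a null set.
\end{lem}
\begin{proof}
In the first case there is a bounded non-decreasing $\mu$ with $\|B(t)-B(s)\|^p\le\mu(t)-\mu(s)$ for $s<t$. Consider the intervals on which $j2^{-kp}\le\mu<(j+1)2^{-kp}$. They define a step function $B_k$ with $O(2^{kp})$ steps and $\sup\|B-B_k\|\le2^{-k}$. Thus $|B_{k+1}-B_k|\lesssim2^{-k(1-p/2)}$, which is summable.

In the second case let $B_k$ be given by the averages of $B$ over the dyadic intervals of length $2^{-k}$, so that $B_k\to B$ almost everywhere. Put $h=2^{-k-1}$. The values of $B_{k+1}-B_k$ are $\pm\frac12$ times averages of $\delta_hB$ over dyadic intervals of length $h$. Jensen's inequality and $\ell^p\subseteq\ell^2$ give $|B_{k+1}-B_k|\le h^{-1/p}\omega_p(h)$. This is summable over $k$, because $B\in B^{1/p}_{p,1}$ and $\omega_p$ is subadditive.
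\end{proof}

\subsection{Lions' problem}

\begin{cor}\label{cor:forms}
In Problem \ref{prob:Lions}, maximal regularity holds in each of these cases:
\begin{enumerate}[(a)]
\item $\fA$ satisfies \eqref{eq:log} with $\theta=1$, or $\fA\in B^{1/2}_{p,2}$ for some $p>2$;
\item $\fa$ is symmetric, and $\fA$ has finite $p$-variation for some $p<2$ or lies in $B^{1/p}_{p,1}$ for some $1<p\le2$.
\end{enumerate}
\end{cor}
\begin{proof}
Take $H_0=H$, $H_1=V$, and let $C\colon V\subseteq H\to V$ be the identity, which is closed. Write $\fa(t,x,y)=\langle B(t)x,y\rangle_V$. Extend $B$ to $\R$ by even reflection at $0$ and $T$, and then replace it by $\eta B+1-\eta$ for a smooth cut-off $\eta$ equal to $1$ on $[0,T]$. All the regularity conditions are preserved by this standard extension and by passing to $B^{-1}$.

Put $\cM_{00}=1$ and $\cN=\operatorname{diag}(0,B^{-1})$, and extend $f$ by zero. In case (a) apply Proposition \ref{prop:mult} and Theorem \ref{thm:main}. In case (b) apply Lemma \ref{lem:U2} and Theorem \ref{thm:jumps}. We obtain $u\in H^1_\rho$ with $u'+C^*BCu=f$. On $(-\infty,0)$ the function $\|u\|_H$ is non-increasing, and it tends to $0$ at $-\infty$. Hence $u(0)=0$, and $u|_{[0,T]}$ is the solution in Problem \ref{prob:Lions}.
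\end{proof}

Without symmetry, the regularity has to be measured on the square roots.

\begin{cor}\label{cor:roots}
Let $\fa$ have the uniform square root property. Suppose that $R(t)=\sA(t)^{1/2}\in L(V,H)$ has finite $p$-variation for some $p<2$, or lies in $B^{1/p}_{p,1}$ for some $1<p\le2$. Then $\fa$ has maximal regularity.
\end{cor}
\begin{proof}
By \cite{Kato}, we also have $\dom(\sA(t)^{*1/2})=V$ and $\fa(t,x,y)=\langle\sA(t)^{1/2}x,\sA(t)^{*1/2}y\rangle_H$. So $G=\sA^{*1/2}\sA^{-1/2}$ satisfies
\[\langle\zeta,G(t)\xi\rangle_H=\fa(t,R(t)^{-1}\zeta,R(t)^{-1}\xi).\]
Therefore $G$ is weakly measurable, uniformly bounded and uniformly positive definite. Put $G=1$ outside $[0,T]$. Let $C$ be as above, and extend $B=R^*R\in L(V)$ to $\R$ as above. Then $B$ is as in Theorem \ref{thm:jumps}.

Solve $Gu_n'+C_n^*BC_nu_n=Gf$ on $[0,T]$ with $u_n(0)=0$, and extend $u_n$ to an element of $H^1(\R;H)$ vanishing on $(-\infty,0)$. Proposition \ref{prop:apriori} bounds $u_n'$ and $C_nu_n$ in $L_2(0,T)$. As in Lemma \ref{lem:approx}(b), a weak limit $u\in H^1(0,T;H)\cap L_2(0,T;V)$ satisfies $u(0)=0$ and $Gu'+C^*BCu=Gf$. The latter means
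\[\sA^{*1/2}\sA^{1/2}u=\sA^{*1/2}\sA^{-1/2}(f-u').\]
Since $\sA^{*1/2}$ is injective, $\sA u=f-u'$.
\end{proof}

\begin{rem}
Consider $\sA=1-\operatorname{div}a\nabla$ on $L_2(\R^d)$ with a complex elliptic matrix $a$. By \cite{AHLMT}, the square root property holds with constants depending only on $d$ and the ellipticity bounds. So the holomorphic map $a\mapsto\sA^{-1/2}\in L(L_2,H^1)$ is bounded under fixed ellipticity bounds. By Cauchy's estimate it is Lipschitz continuous there, and so is $a\mapsto\sA^{1/2}$; holomorphy is used in the same way in \cite{FacBV}. Hence Corollary \ref{cor:roots} applies whenever $t\mapsto a(t)\in L_\infty$ has the stated regularity. The case $p=1$ is due to Fackler \cite{FacBV}.
\end{rem}

\section{Examples}\label{sec:ex}

As in \cite{Fac,BMV,Niebel}, we prescribe the solution and compute the right-hand side. The time interval is $[-1,1]$. We fix a real function $\psi\in C_c^\infty(\frac14,1)$ with $\psi\ne0$ and $|\psi|,|\psi'|\le1$.

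\subsection{Divergence form equations}

Let $H=L_2(0,\pi)$, $V=H^1_0(0,\pi)$ and $\fa(t,\phi_1,\phi_2)=\int_0^\pi a(t,x)\phi_1'\overline{\phi_2'}\dd x$. We regard $a$ as a function of $t$ with values in $L_\infty(0,\pi)$.

\begin{thm}\label{thm:riesz}
There are real coefficients $a$ on $\R\times(0,\pi)$, uniformly as close to $1$ as desired and equal to $1$ for $|t|\ge\frac14$, for which maximal regularity fails. One can arrange either of the following properties.
\begin{enumerate}[(a)]
\item The function $a\colon\R\to L_\infty(0,\pi)$ is continuous, and for all $1<p<\infty$ and $0<\vartheta<1$,
\begin{equation}\label{eq:modulus}
\omega_p(h)\lesssim h^{1/p}\log^{-\vartheta}(2/h)\qquad(0<h\le1).
\end{equation}
In particular, $a\in B^{1/p}_{p,q}$ for all $1<p<\infty$ and $q>1$, and \eqref{eq:log} holds for all $\theta<1$.
\item Multiplication by $a$ and multiplication by $1/a$ are bounded on $H^{1/2}_\rho(\R;L_2(0,\pi))$.
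\end{enumerate}
\end{thm}

\begin{rem}
(a) Part (a) answers Problem \ref{prob:ADF}. In part (b), take $C=\partial_x$ on $H^1_0(0,\pi)$, $\cM_{00}=1$ and $\cN=\operatorname{diag}(0,1/a)$. Then all assumptions of \cite[Theorem 4.1]{TW} hold except positive definiteness in $H^{1/2}_\rho$, and the conclusion fails. This answers the first question in Problem \ref{prob:TW}.

(b) The mechanism is as follows. An oscillation $\cos nx$ is switched on in the coefficient much more slowly than on the time scale $n^{-2}$, so that $u_x$ follows it. It is switched off much faster, so that $u_x$ retains it. Done logarithmically in time, both operations are cheap in $H^{1/2}$. Repeating them turns $u_x$ into a Riesz product whose $L_2$-norm diverges. Small resonant terms, similar to the correctors in \cite{Niebel}, transfer this growth to $u_t$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:riesz}]
Let $0<r_j\le\delta\le\frac14$. Let $1\le\ell_1\le\ell_2\le\dots$ be integers with $\ell_j\ge j$ for large $j$. These parameters will be chosen in Step 4. Put
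\[k_1=1,\qquad k_{j+1}=k_j+4\ell_j,\qquad n_j=2^{k_j+2\ell_j},\qquad\eps_j=\delta/\ell_j.\]

\emph{Step 1: Spatial profiles.} Define
\[P_j(x)=\cos x\prod_{i<j}(1+r_i\cos n_ix),\qquad Q_j(x)=\int_0^xP_j(y)\cos(n_jy)\dd y.\]
We have $n_1\ge8$ and $n_{j+1}\ge16n_j$. So $P_j$ is a cosine polynomial without constant term. Its degree $d_j$ satisfies $d_j\le n_j/8$, and $d_j\le2n_{j-1}$ for $j\ge2$. The function $Q_j$ is a sine polynomial with frequencies in $[n_j-d_j,n_j+d_j]$. By orthogonality in $L_2(0,\pi)$,
\begin{equation}\label{eq:PQ}
\begin{gathered}
\|P_j\|^2=\frac\pi2\prod_{i<j}\Big(1+\frac{r_i^2}2\Big)\lesssim2^j,\qquad
\|Q_j\|\simeq\frac{\|P_j\|}{n_j},\qquad\|Q_j''\|\lesssim n_j\|P_j\|,\\
\|P_j'\|+\|Q_j''+n_j^2Q_j\|\lesssim d_j\|P_j\|.
\end{gathered}
\end{equation}

\emph{Step 2: The solution.} Let $\Omega_j=\{t:4^{-k_{j+1}}<|t|\le4^{-k_j}\}$. On $\Omega_j$ put
\[\tau_j(t)=\frac{\log_4(1/|t|)-k_j}{\ell_j}\in[0,4).\]
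With $\zeta(y)=\min\{1,\max\{0,y\}\}$, define
\[\alpha_j(t)=r_j\zeta(\tau_j)+\eps_j\psi(n_j^2t),\qquad\beta_j(t)=r_j\zeta(\tau_j-3)-\eps_j\psi'(n_j^2t).\]
The terms containing $\psi$ vanish unless $2<\tau_j<3$. For $t\in\Omega_j$ set
\[u=\int_0^xP_j+\alpha_jQ_j,\qquad a=\frac{1+\beta_j\cos n_jx}{1+\alpha_j\cos n_jx}.\]
For $|t|>\frac14$ set $a=1$ and $u=\eta(t)\sin x$, where $\eta\in C_c^\infty(-1,1)$ equals $1$ on $[-\frac14,\frac14]$. Put $a(0)=1$.

At $\tau_j=0$ we have $\alpha_j=\beta_j=0$, and at $\tau_j=4$ we have $\alpha_j=\beta_j=r_j$. Hence $u$ and $a$ are locally Lipschitz in $t\ne0$. Moreover $u(t)\in V$, and $|a-1|\le4(r_j+\eps_j)\le8\delta$ on $\Omega_j$.

On $\Omega_j$ we have $u_x=P_j(1+\alpha_j\cos n_jx)$ and $au_x=P_j+\beta_jQ_j'$. So $f=u_t-(au_x)_x$ is given by
\[f=r_j\,\partial_t\big[\zeta(\tau_j)\big]\,Q_j-r_j\zeta(\tau_j-3)\,Q_j''+\eps_j\psi'(n_j^2t)\,(n_j^2Q_j+Q_j'')-P_j'.\]
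The derivative of $\zeta(\tau_j)$ is bounded by $1/|t|$ and vanishes for $|t|<4^{-k_j-\ell_j}$. The function $\zeta(\tau_j-3)$ vanishes for $|t|>4^{-k_j-3\ell_j}$. By \eqref{eq:PQ}, for $j\ge2$,
\[\int_{\Omega_j}\|f\|^2\lesssim\Big(\frac{4^{k_j+\ell_j}}{n_j^2}+4^{-k_j-3\ell_j}n_j^2+4^{-k_j}d_j^2\Big)\|P_j\|^2\lesssim4^{-\ell_{j-1}}2^j.\]
Thus $f\in L_2(-1,1;H)$. Likewise $u\in L_2(-1,1;V)$.

The equation also holds across $t=0$. To see this, replace $(u,au_x,f)$ on $|t|\le4^{-k_J}$ by $(\int_0^xP_J,\,P_J,\,-P_J')$. The first component is then Lipschitz in $t$, and its time derivative is the $x$-derivative of the second component plus the third. These triples converge to $(u,au_x,f)$ in $L_2$, because $4^{-k_J}d_J^2\|P_J\|^2\to0$. Therefore $u$ is the solution in Problem \ref{prob:Lions}.

Where $2<\tau_j<3$ we have $u_t=\eps_jn_j^2\psi'(n_j^2t)Q_j$. By \eqref{eq:PQ}, maximal regularity fails if
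\begin{equation}\label{eq:div}
\sum_j\ell_j^{-2}\prod_{i<j}\Big(1+\frac{r_i^2}2\Big)=\infty.
\end{equation}

\emph{Step 3: The coefficient.} For $k_j\le k<k_{j+1}$ put $\gamma_k=1/\ell_j$. Then $\|\partial_ta(t)\|_\infty\lesssim4^k\gamma_k$ for $4^{-k-1}<|t|<4^{-k}$, and $a(4^{-k})=a(-4^{-k})$. Let $a_k$ equal $a$ for $|t|\ge4^{-k}$ and $a(4^{-k})$ otherwise, and put $b_k=a_{k+1}-a_k$. Then $a=1+\sum_{k\ge1}b_k$ for $t\ne0$. Each $b_k$ is supported in $|t|\le4^{-k}$, and
\begin{equation}\label{eq:bk}
\|\delta_hb_k(t)\|_\infty\lesssim\gamma_k\min\{1,4^k|h|\}.
\end{equation}
Hence $\omega_p(h)\lesssim\sum_k\gamma_k4^{-k/p}\min\{1,4^kh\}$. This gives \eqref{eq:modulus} whenever $\gamma_k\lesssim k^{-\vartheta}$.

\emph{Step 4: The parameters.} For (a) take $r_j=\delta j^{-1/4}$ and $\ell_j=\lceil\exp(j^{1/4})\rceil$. The product in \eqref{eq:div} grows at least like $\exp(c\sqrt j)$ for some $c>0$, so \eqref{eq:div} holds. For every $0<\vartheta<1$ we have $k_{j+1}\le1+4j\ell_j\lesssim\ell_j^{1/\vartheta}$, and therefore $\gamma_k\lesssim k^{-\vartheta}$. Since $r_j+\eps_j\to0$, the coefficient is also continuous at $t=0$.

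For (b) take $r_j=\delta$ and $\ell_j=\lceil(1+\delta^2/2)^{j/2}\rceil$. The terms in \eqref{eq:div} are bounded below. Moreover $k_{j+1}\lesssim\ell_j$, so $\gamma_k\lesssim1/k$. Put $\nu(t)=\int_\R\|\delta_ha(t)\|_\infty^2h^{-2}\dd h$. By \eqref{eq:bk} and the support of $b_k$,
\[\int_\R\|\delta_hb_k(t)\|_\infty^2\frac{\dd h}{h^2}\lesssim\gamma_k^2\min\{4^k,4^{-k}t^{-2}\}.\]
For $4^{-m-1}<|t|\le4^{-m}$ with $m\ge1$, Minkowski's inequality gives
\[\nu(t)^{1/2}\lesssim2^m\sum_k\gamma_k2^{-|k-m|}\lesssim\frac{2^m}m.\]
For $|t|>\frac14$ the function $\nu$ is bounded.

Let $\phi\in H^{1/2}(\R;H)$. Split it into parts $\phi_i$ with frequencies $|\xi|\le4$ for $i=1$ and $4^{i-1}<|\xi|\le4^i$ for $i\ge2$. Put $x_i=\|\phi_i\|_{H^{1/2}}$. Then $\|\phi_i\|_\infty\lesssim x_i$ and $4^m\|\sum_{i>m}\phi_i\|_{L_2}^2\lesssim\|\phi\|_{H^{1/2}}^2$. By Hardy's inequality for sequences,
\[\int_\R\nu\|\phi\|^2\lesssim\|\phi\|_{L_2}^2+\sum_m\frac1{m^2}\Big(\Big(\sum_{i\le m}x_i\Big)^2+\|\phi\|_{H^{1/2}}^2\Big)\lesssim\|\phi\|_{H^{1/2}}^2.\]
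For small $\delta$ we have $|\delta_h(1/a)|\le4|\delta_ha|$. So Proposition \ref{prop:mult}(a) applies to both $a$ and $1/a$.
\end{proof}

We also need the following short variant of the examples in \cite[Section 10]{ADF} and \cite{Niebel}.

\begin{example}\label{ex:lac}
Let $n_j=4^j$ and $\eps_j=j^{-1/2}4^{-j}$ for $j\ge1$, and let $Q_j(x)=\int_0^x\cos y\cos(n_jy)\dd y$. Put
\[a=\frac{1-\sum_j\eps_j\cos(n_j^2t)\cos n_jx}{1+\sum_j\eps_j\sin(n_j^2t)\cos n_jx},\qquad
w=\sin x+\sum_j\eps_j\sin(n_j^2t)Q_j.\]
Then $\frac12\le a\le2$, and
\[w_t-(aw_x)_x=\sin x+\sum_j\eps_j\cos(n_j^2t)(n_j^2Q_j+Q_j'').\]
This is bounded in $H$, since $\|n_j^2Q_j+Q_j''\|\lesssim1$. The $Q_j$ are orthogonal with $\|Q_j\|\simeq1/n_j$, and $\sum_j\eps_j^2n_j^2=\infty$. Hence the solution $u=(1+t)w$ violates maximal regularity. Finally,
\[\omega_\infty(h)\lesssim\sum_j\eps_j\min\{1,16^jh\}\lesssim h^{1/2}\log^{-1/2}(2/h).\]
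So $a\in B^{1/2}_{\infty,q}$ for every $q>2$, and $a$ has finite $2$-variation on $[-1,1]$.
\end{example}

\subsection{Forms with the uniform square root property}

\begin{thm}\label{thm:kato}
There is a form with the uniform square root property but without maximal regularity such that $\fA\in W^{1,1}$ and $\fA\in B^{1/p}_{p,1}$ for all $1<p<\infty$.
\end{thm}

The construction exploits the unboundedness of triangular truncation, which also underlies the failure of the square root property \cite{McI}. We view linear maps $D\colon\CC^n\to(\CC^m)^n$ as $n\times n$ matrices with entries $D_{jk}\in\CC^m$. Let $D^\triangle$ be obtained by deleting the entries with $k>j$. In this subsection $K$ denotes absolute constants.

\begin{lem}\label{lem:tri}
For every $m\ge1$ there are $n$ and maps $D_0,\dots,D_{n+1}\colon\CC^n\to(\CC^m)^n$ with $D_0=D_{n+1}=0$ and
\[\sum_{i=1}^{n+1}\|D_i-D_{i-1}\|\le\frac Km,\qquad\max_i\|D_i^\triangle\|\le K,\qquad\|z\|^2\ge\frac m8.\]
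Here $z=\big((D_j^\triangle e)_j\big)_{j=1}^n$ and $e=n^{-1/2}(1,\dots,1)$.
\end{lem}
\begin{proof}
Choose even integers $R_1,\dots,R_m\ge4$ recursively so that $\log R_l\ge m^2\prod_{i<l}mR_i$. Put $n_l=\prod_{i=l}^mmR_i$, $n_{m+1}=1$ and $n=n_1$. For each $l$, divide $\{1,\dots,n\}$ into consecutive blocks of length $n_l$. Let $J_l(i)$ be the block containing $i$.

For a block $J$ of length $n_l$, with $l\le m$, let $X_J$ be the scalar $n\times n$ matrix with entries
\[\frac1{(j-k)\log R_l}\qquad\text{if }j,k\in J\text{ and }|j-k|\ge n_l/R_l=mn_{l+1},\]
and zero otherwise. It has the following properties.
\begin{itemize}
\item $\|X_J\|\le K/\log R_l$, because the partial sums of $\sum_r\sin(r\theta)/r$ are uniformly bounded.
\item $\|X_J^\triangle\|\le(1+\log R_l)/\log R_l\le2$, by Young's inequality.
\item Each column of $X_J^\triangle$ has squared norm at most $2/(mn_{l+1})$. So $\|X_J^\triangle\chi_{J'}\|^2\le2/m$ for every block $J'$ of length $n_{l+1}$.
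\item If $j$ is in the upper half of $J$, the $j$th row sum of $X_J^\triangle$ is at least $\log(R_l/2)/\log R_l\ge\frac12$.
\end{itemize}
For $1\le i\le n$ put $D_i=(X_{J_1(i)},\dots,X_{J_m(i)})$. By the first property,
\[\sum_i\|D_i-D_{i-1}\|\le\sum_{l=1}^m\frac n{n_l}\,\frac{2K}{\log R_l}\le\frac{2K}m.\]
By the second and third,
\[\|D_i^\triangle x\|^2\le\sum_{l=1}^m\Big(8\|\chi_{J_l(i)\setminus J_{l+1}(i)}x\|^2+\frac4m\|x\|^2\Big)\le12\|x\|^2.\]
The fourth gives $\|z\|^2\ge m\cdot\frac n2\cdot\frac1{4n}=\frac m8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kato}]
Fix $m$ and take $n,D_i,z$ from Lemma \ref{lem:tri}. Let $\Theta\ge4$ be large, and put
\[\lambda_k=\Theta^{2k-1},\qquad\mu_j=\Theta^{2j},\qquad\kappa=\Theta^{2n+2},\qquad\eps=m^{-1/4}.\]
On $E=\CC^n\oplus(\CC^m)^n\oplus\CC$ let $\Lambda$ be diagonal, with entries $(\lambda_k)_{k\le n}$, $(\mu_j)_{j\le n}$ and $\kappa$ on the three summands. Fix $\varphi\in C_c^\infty(-1,1)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-\frac12,\frac12]$. Define
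\[D(t)=\sum_{k=1}^{n+1}\varphi(\lambda_kt)(D_k-D_{k-1}),\qquad Z(t)\xi=\eps\,(\psi+\psi')(\kappa t)\,\frac{\langle\xi,z\rangle}{\|z\|},\]
and
\[Y=\begin{pmatrix}0&0&0\\D&0&0\\0&Z&0\end{pmatrix},\qquad\sA(t)=\Lambda^{1/2}(1+Y(t))\Lambda^{1/2}.\]
Each $D(t)$ is a convex combination of the $D_k$, and $D(t)=0$ whenever $Z(t)\ne0$.

\emph{The square root property.} Let $Y^\sharp$ have the entries $Y_{\alpha\beta}\Lambda_\alpha^{1/2}/(\Lambda_\alpha^{1/2}+\Lambda_\beta^{1/2})$. At any time only one block of $Y$ is non-zero, so $(Y^\sharp)^2=Y^\sharp\Lambda^{1/2}Y^\sharp=0$. Hence $(1+Y^\sharp)\Lambda^{1/2}$ has square $\sA$. It is triangular with positive diagonal, so it equals $\sA^{1/2}$. Also $(1+Y^\sharp)^{-1}=1-Y^\sharp$.

The block of $Y^\sharp$ coming from $Z$ has norm at most $2$. As $\Theta\to\infty$, the block coming from $D_k$ tends to $D_k^\triangle$. For large $\Theta$ we therefore have $\|Y^\sharp(t)\|\le K$. Thus $\|\sA(t)^{1/2}x\|\simeq\|\Lambda^{1/2}x\|$ with absolute constants.

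\emph{The solution.} Define $w=(w^1,w^2,w^3)$ as follows. Put $w^1_k(t)=n^{-1/2}\varphi(\lambda_kt)$ and $w^3(t)=\eps\|z\|\psi(\kappa t)$. Let $w^2_j$ be the expression $-(Dw^1)_j$ with every factor $\varphi(\lambda_kt)$, $k>j$, replaced by $0$. With constants $K_m$ independent of $\Theta$, we have
\[\|(w^2_j)'\|_{L_2}^2\le K_m\lambda_j,\qquad\|w^2_j+(Dw^1)_j\|_{L_2}^2\le K_m/\lambda_{j+1}.\]
Moreover $w^2_j(t)=-z_j$ for $|t|\le1/(2\lambda_j)$. Put $u=\Lambda^{-1/2}w$ and
\[f=u'+\sA u=\Lambda^{-1/2}w'+\Lambda^{1/2}(1+Y)w.\]
By scaling, $\|f^1\|_{L_2}\le K$. The two bounds above give $\|f^2\|_{L_2}^2\le K_m'/\Theta$, which is at most $1$ for large $\Theta$. Since $w^2=-z$ on the support of $Z$, we have $f^3=0$. On the other hand,
\[\|u'\|_{L_2}^2\ge\kappa^{-1}\|(w^3)'\|_{L_2}^2=\eps^2\|z\|^2\|\psi'\|_{L_2}^2\gtrsim m^{1/2}.\]

\emph{Direct sum.} Carry out this construction with $m=16^\nu$ for all $\nu\ge\nu_0$. Let $H=\bigoplus_\nu E_\nu$, $\Lambda=\bigoplus_\nu\Lambda_\nu$, $Y=\bigoplus_\nu Y_\nu$ and $V=\dom(\Lambda^{1/2})$, and put
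\[\fa(t,x,y)=\langle(1+Y(t))\Lambda^{1/2}x,\Lambda^{1/2}y\rangle.\]
The function $Y$ is a sum of terms $G_i\phi_i(\sigma_it)$, with operators $G_i$, numbers $\sigma_i>1$ and $\phi_i\in\{\varphi,\psi+\psi'\}$, where $\sum_i\|G_i\|\le K2^{-\nu_0}$. For large $\nu_0$ the form is therefore coercive, and it has the uniform square root property. The homogeneous seminorms of $W^{1,1}$ and $B^{1/p}_{p,1}$ are invariant under dilations, so $\fA$ has the asserted regularity.

Finally, $f=\bigoplus_\nu2^{-\nu}f_\nu$ lies in $L_2(-1,1;H)$. By uniqueness in each summand, its solution is $\bigoplus_\nu2^{-\nu}u_\nu$. But $\sum_\nu4^{-\nu}\|u_\nu'\|_{L_2}^2=\infty$.
\end{proof}

\section{The range of maximal regularity}\label{sec:range}

\begin{thm}\label{thm:range}
Let $0<s<1$ and $1\le p,q\le\infty$. Consider the conditions
\begin{align*}
\mathrm{(I)}\quad&s>\max\{\tfrac12,\tfrac1p\},\qquad\text{or}\qquad s=\tfrac12,\ p>2,\ q\le2;\\
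\mathrm{(II)}\quad&s=\tfrac1p\ge\tfrac12\quad\text{and}\quad q=1.
\end{align*}
\begin{enumerate}[(a)]
\item All forms with $\fA\in B^s_{p,q}$ have maximal regularity if and only if \textup{(I)} holds. The same is true within the class of forms with the uniform square root property.
\item All symmetric forms with $\fA\in B^s_{p,q}$ have maximal regularity if and only if \textup{(I)} or \textup{(II)} holds. The same is true for the Dirichlet problem $u_t-(au_x)_x=f$ on $(0,\pi)$ with real uniformly elliptic coefficients $a\in B^s_{p,q}(0,T;L_\infty)$.
\item In each of these classes, \eqref{eq:log} implies maximal regularity if and only if $\theta\ge1$.
\item For symmetric forms, finite $p$-variation implies maximal regularity if and only if $p<2$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $s>\max\{1/2,1/p\}$. Then $\omega_2(h)\lesssim h^{1/2+\delta}$ for some $\delta>0$. For $p\ge2$ this follows from H\"older's inequality, and for $p<2$ from $\omega_2^2\lesssim\omega_p^p$. Since also $B^{1/2}_{p,q}\subseteq B^{1/2}_{p,2}$ for $q\le2$, all positive statements follow from Corollary \ref{cor:forms}.

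For the negative statements we may rescale $[0,T]$ to $[-1,1]$. Suppose that neither (I) nor (II) holds. Then one of the following cases occurs.
\begin{itemize}
\item $s<1/2$, or $s=1/2$ and $q>2$. Example \ref{ex:lac} applies.
\item $s=1/p$ and $q>1$. Theorem \ref{thm:riesz}(a) applies.
\item $s<1/p$. Choose $p_0>p$ with $s<1/p_0$. The coefficient of Theorem \ref{thm:riesz}(a) satisfies $\omega_p(h)\lesssim\omega_{p_0}(h)\lesssim h^{1/p_0}$, so it lies in $B^s_{p,q}$.
\end{itemize}
These examples are real and scalar, so they belong to all the classes considered. Under (II), Theorem \ref{thm:kato} gives the counterexample needed in (a). The negative parts of (c) and (d) follow from Theorem \ref{thm:riesz}(a) and Example \ref{ex:lac}, respectively.
\end{proof}

\section{Conclusion}

For parabolic evolutionary equations whose coefficients act on $H^{1/2}_\rho$, maximal regularity in the form stated in \cite{TW} is equivalent to well-posedness in $H^{1/2}_\rho$. A G\aa rding inequality for one coefficient ensures it, whereas boundedness does not. In Lions' problem, half a derivative in $L_2$ is not enough, and \eqref{eq:log} with $\theta=1$ is the exact power of the logarithm that repairs it. On the Besov scale the uniform square root property gives no gain over arbitrary forms, while symmetry adds precisely the spaces $B^{1/p}_{p,1}$ with $p\le2$. We have considered only homogeneous initial values and square integrability in time; trace spaces and $L_r$-regularity for these coefficient classes are not treated here.

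\end{document}
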